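\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[A short solution of the metric Arnold corank problem]
{A short solution of the metric Arnold corank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
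Fernandes, Jelonek and Sampaio proved that ambient bi-Lipschitz homeomorphisms preserve the corank of complex hypersurface singularities. We give a shorter proof, based on an induction on the number of variables of the tangent cone and on one estimate for a Betti number of its link. The proof does not need the homeomorphism to extend to the ambient space. Hence, among hypersurfaces, the corank and the property of having multiplicity two depend only on the outer Lipschitz geometry of the zero set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-zero holomorphic germ $f\colon(\C^n,0)\to(\C,0)$, with zero set $V(f)$. Its {\bf initial form} $\ini(f)$ is the non-zero homogeneous term of lowest degree in its Taylor series. The set $V(\ini(f))$ is the tangent cone of $V(f)$ at $0$ and, for reduced $f$, the degree of $\ini(f)$ is the {\bf multiplicity} $m(V(f),0)$. If $0$ is a critical point of $f$, the {\bf corank} $\crk(f)$ is the dimension of the kernel of the Hessian of $f$ at $0$. Thus $\crk(f)=n-r$ when $\ini(f)$ is a quadratic form of rank $r$, and $\crk(f)=n$ when $\deg\ini(f)\geq3$.

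A question of Arnold from 1975 asks if the embedded topology of $V(f)$ determines the corank \cite[Problem 1975-14]{Arnold}. It does for $n=3$ \cite{FJS}, and it always determines the parity of the corank \cite{S26a}, but a counterexample in high dimension has been announced in \cite{OAI}. Our subject is the Lipschitz form of the question.

\begin{problem}[Metric Arnold corank problem]\label{prob}
Suppose that a bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, where $f$ and $g$ are reduced and singular at $0$. Must $f$ and $g$ have the same corank?
\end{problem}

Fernandes, Jelonek and Sampaio showed that the answer is yes \cite[Theorem 3.1]{FJS}, and theirs is the only complete proof that we know of. We give a simpler one, which also yields a stronger statement. Throughout, subsets of $\C^n$ carry the restriction of the Euclidean distance (the outer metric).

\begin{customthm}{\ref*{thm:main}}
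Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, both singular at $0$. If the germs $(V(f),0)$ and $(V(g),0)$ are bi-Lipschitz homeomorphic, then $\crk(f)=\crk(g)$.
\end{customthm}

An ambient bi-Lipschitz homeomorphism restricts to one between the zero sets, so this contains the theorem of \cite{FJS}. For non-ambient maps, the conclusion is obtained in \cite{FJS} under the extra assumption that both multiplicities equal two. Without that assumption it is, to our knowledge, new.

Problem \ref{prob} is tied to the metric version of Zariski's multiplicity question \cite{Zariski}, which asks if ambient bi-Lipschitz homeomorphisms preserve the multiplicity of hypersurfaces. The answer is known to be positive for $n\leq4$ \cite{FS16,S26b} and for multiplicity two \cite{FJS}. Corollary \ref{cor:two} removes the word ``ambient'' from the latter result.

Let us compare the two proofs. From \cite{FJS} we keep the passage to tangent cones, the linearity of their singular sets, the idea of studying tangent cones and the Hessian determinant along the singular set, and the goal of reaching a projective hypersurface with at most one node. We make two changes.

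First, \cite{FJS} takes a counterexample of least degree. The Hessian determinant may then vanish away from the origin, and most of that proof is spent on this: it separates cases by the generic multiplicity along the singular set, factors the determinant and its entries, and reconstructs the Taylor expansion of the equation order by order. We take instead a counterexample in the \emph{fewest variables}. A tangent cone at a point other than the vertex loses a variable, so it is a quadric of the expected rank. The determinant therefore vanishes only at the origin, and the singular set is at most a line. This device is borrowed from Federer's dimension reduction in geometric measure theory \cite{Federer}.

Second, \cite{FJS} rules out the nodal hypersurface by an exact comparison of Euler characteristics, which uses L\^e's theorem on the invariance of the monodromy, Lefschetz numbers, and a formula of Parusi\'nski. We only observe that the link of a quadric cone has no Betti number larger than $1$, whereas the link of the supposed counterexample has one. For cones with smooth base, Betti numbers of links were already used in \cite[Section 2]{FJS}; see \cite[Section 3]{FMS} for cylinders over Fermat cones. The point here is that a crude estimate is enough, and that it survives one node. No Milnor fibration appears, which is why the ambient map is not needed.

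\section{Algebraic cones and their links}

We first fix the terminology. A \emph{form} is a homogeneous polynomial, and $b_i$ denotes the $i$-th Betti number over $\mathbb Q$. A \emph{node} of a hypersurface is a singular point at which a local equation has non-degenerate Hessian.

\begin{definition}
An \emph{algebraic cone} $C\subset\C^m$ is the common zero set of some forms of positive degree. Its \emph{link} is $C\cap\Sp^{2m-1}$. For a projective variety $X\subset\CP^{m-1}$, we write $C(X)\subset\C^m$ for the cone formed by the lines that belong to $X$.
\end{definition}

We shall use the following three published results, all of which are also used in \cite{FJS}.

\begin{theorem}[Sampaio; Fernandes--Sampaio]\label{thm:tangent}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs such that $(V(f),0)$ and $(V(g),0)$ are bi-Lipschitz homeomorphic. Then there are factorizations into powers of pairwise non-proportional irreducible forms
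$$
\ini(f)=P_1^{k_1}\cdots P_s^{k_s},\qquad \ini(g)=Q_1^{k_1}\cdots Q_s^{k_s},
$$
with the same exponents, and a bi-Lipschitz homeomorphism $\psi\colon V(\ini(f))\to V(\ini(g))$ such that $\psi(0)=0$ and $\psi(V(P_i))=V(Q_i)$ for all $i$.
\end{theorem}

The map $\psi$ is a limit of rescalings of the given homeomorphism \cite[Theorem 3.2]{S16}. The equality of the exponents is \cite[Proposition 1.6]{FS16} for ambient maps and \cite[Theorems 5.1 and 5.3]{FS23} in general. There $k_i$ appears as a relative multiplicity, that is, as the number of sheets of $t^{-1}V(f)$ near a general point of $V(P_i)$ for small $t>0$. By Hurwitz's theorem this number is the exponent of $P_i$, because $t^{-\deg\ini(f)}f(tz)\to\ini(f)(z)$ as $t\to0$. Note that Theorem \ref{thm:tangent} does not compare the degrees of $P_i$ and $Q_i$.

\begin{theorem}[Prill \cite{Prill}]\label{thm:prill}
An algebraic cone which is homeomorphic to $\C^k$ is a linear subspace of dimension $k$.
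\end{theorem}

\begin{theorem}[{see \cite[Chapter 5]{Dimca} or \cite{Maxim}}]\label{thm:betti}
A smooth hypersurface $X\subset\CP^{N+1}$ of degree $d$ and dimension $N\geq1$ satisfies
$$
b_N(X)-b_{N-2}(X)=\frac{d-1}{d}\left((d-1)^{N+1}+(-1)^N\right).
$$
\end{theorem}

The next proposition separates quadric cones from the other cones that we shall meet.

\begin{proposition}\label{prop:link}
Let $X\subset\CP^{N+1}$ be a hypersurface of degree $d$ and dimension $N\geq1$, let $e\geq0$, and put $Z=(C(X)\times\C^e)\setminus\{0\}$.
\begin{enumerate}
\item If $X$ is a smooth quadric, then every Betti number of $Z$ is at most $1$.
\item Let $d\geq3$. If $X$ is smooth, or if $N\geq2$ and the only singularity of $X$ is one node, then some Betti number of $Z$ is at least $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the link of $C(X)$. The space $Z$ deformation retracts onto the link of $C(X)\times\C^e$, which is the $2e$-fold suspension of $L$. Since $L$ is connected and suspension only shifts reduced homology, it suffices to prove both statements with $L$ in place of $Z$.

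(1) We may take $X=\{\sum z_j^2=0\}$. Writing $z=x+iy$ with $x,y\in\mathbb R^{N+2}$, we get
$$
L=\{\,|x|^2=|y|^2=\tfrac12,\ \langle x,y\rangle=0\,\}.
$$
This is an $\Sp^N$-bundle over $\Sp^{N+1}$. By the Gysin sequence, its Betti numbers are bounded by those of $\Sp^N\times\Sp^{N+1}$, which are at most $1$.

(2) The Gysin sequence of the circle bundle $L\to X$ contains the exact piece $H^{N-2}(X)\to H^N(X)\to H^N(L)$. Hence
$$
b_N(L)\geq b_N(X)-b_{N-2}(X).
$$
If $X$ is smooth, Theorem \ref{thm:betti} gives $b_N(L)\geq\frac23(2^{N+1}-1)\geq2$.

Suppose that $X=\{P=0\}$ has one node. Choose a smooth hypersurface $\{G=0\}$ of degree $d$ which misses the node, and put $X_t=\{P=tG\}$. For small $t\neq0$ the hypersurface $X_t$ is smooth. Over a small disc the total space of this family is smooth, and the node is the only critical point of the function $t$ on it. This critical point is non-degenerate, since $t=P/G$ near it. By Morse theory, $X$ is then homotopy equivalent to $X_t$ with one $(N+1)$-cell attached along the vanishing sphere (see \cite[Chapter 2]{Voisin}). Attaching the cell leaves $b_{N-2}$ unchanged and lowers $b_N$ by at most one. As $N\geq2$, Theorem \ref{thm:betti} for $X_t$ gives $b_N(L)\geq\frac23(2^{N+1}-1)-1>2$.
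\end{proof}

\section{Solution of the metric Arnold corank problem}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, both singular at $0$. If the germs $(V(f),0)$ and $(V(g),0)$ are bi-Lipschitz homeomorphic, then $\crk(f)=\crk(g)$.
\end{theorem}

The proof rests on two lemmas. The first is a known consequence of Theorems \ref{thm:tangent} and \ref{thm:prill} (compare \cite{FS16} and \cite[Theorem 4.2]{S16}).

\begin{lemma}\label{lem:linear}
In the situation of Theorem \ref{thm:tangent}, $P_i$ is linear if and only if $Q_i$ is linear. In particular, $V(f)$ is smooth at $0$ if and only if $V(g)$ is.
\end{lemma}

\begin{proof}
The cones $V(P_i)$ and $V(Q_i)$ are homeomorphic. By Theorem \ref{thm:prill}, if one of them is a hyperplane, then so is the other. Since $P_i$ and $Q_i$ are irreducible, the first claim follows. The second follows from the first and the equality of the exponents, because smoothness means that the initial form is linear.
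\end{proof}

The second lemma carries the argument.

\begin{lemma}\label{lem:quadric}
Let $3\leq r\leq n$, and consider $q=z_1^2+\cdots+z_r^2$ as a form on $\C^n$. Let $P$ be an irreducible form on $\C^n$ for which there is a bi-Lipschitz homeomorphism $\psi\colon V(q)\to V(P)$ with $\psi(0)=0$. Then $P$ is a quadratic form of rank $r$.
\end{lemma}

\begin{proof}
Fix $n$ and $r$. A linear change of variables in $P$ affects neither the hypothesis nor the conclusion. Suppose that the lemma fails, and choose a counterexample $P=P(z_1,\dots,z_m)$ with $m$ as small as possible. Put $d=\deg P$.

\medskip
\noindent\emph{Step 1: the singular set is linear.}
By Lemma \ref{lem:linear}, applied at every point, $\psi$ maps the singular set $\{0\}\times\C^{n-r}$ of $V(q)$ onto the singular set $\Sigma=\{\nabla P=0\}$ of $V(P)$. So $d\geq2$ and, by Theorem \ref{thm:prill}, $\Sigma$ is a linear subspace of codimension $r$. A quadratic form with kernel $\Sigma$ has rank $r$ and is not a counterexample; hence $d\geq3$. Since $\Sigma$ contains $\{0\}\times\C^{n-m}$, we have $m\geq r$, and after a linear change of $z_1,\dots,z_m$ we may assume that $\Sigma=\{z_1=\cdots=z_r=0\}$. Put
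$$
\Sigma'=\Sigma\cap(\C^m\times\{0\}),\qquad\text{so that }\dim\Sigma'=m-r.
$$

\medskip
\noindent\emph{Step 2: the Hessian of $P$ has rank $r$ at every $a\in\Sigma'\setminus\{0\}$.}
Let $h(z)=P(a+z)$ and $P_a=\ini(h)$. The point $\psi^{-1}(a)$ lies in $\{0\}\times\C^{n-r}$, so the translation by it preserves $V(q)$. Hence the germs $(V(q),0)$ and $(V(h),0)$ are bi-Lipschitz homeomorphic. As $q$ is irreducible, Theorem \ref{thm:tangent} shows that $P_a$ satisfies the hypotheses of the lemma.

Euler's identity for $P$ at the point $a+z$ reads
$$
\sum_i a_i\,\partial_ih=d\cdot h-\sum_i z_i\,\partial_ih.
$$
The right-hand side has no terms of degree less than $\deg P_a$. Taking the terms of degree $\deg P_a-1$, we get $\sum_i a_i\,\partial_iP_a=0$. So $P_a$, which involves only $z_1,\dots,z_m$, is constant in the direction of $a$, and a linear change of these variables turns it into a form in $m-1$ variables. By the minimality of $m$, it is a quadratic form of rank $r$, as claimed.

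\medskip
\noindent\emph{Step 3: $m\leq r+1$.}
Since $\nabla P$ vanishes on $\Sigma$, so does $\partial_i\partial_jP$ whenever $i>r$ or $j>r$. Step 2 therefore says that
$$
\Delta(a)=\det\big(\partial_i\partial_jP(a)\big)_{1\leq i,j\leq r}
$$
has no zero on $\Sigma'\setminus\{0\}$. But $\Delta$ is a form of degree $r(d-2)>0$, and such a form has a non-trivial zero on any complex vector space of dimension at least two. Hence $\dim\Sigma'\leq1$.

\medskip
\noindent\emph{Step 4: the contradiction.}
Let $X=\{P=0\}\subset\CP^{m-1}$, so that $V(P)=C(X)\times\C^{n-m}$. If $m=r$, then $X$ is smooth of dimension $r-2\geq1$. If $m=r+1$, then $X$ has dimension $r-1\geq2$ and its only singular point is $(0:\cdots:0:1)$, which is a node because $\Delta$ does not vanish there. In both cases, $V(P)\setminus\{0\}$ has a Betti number at least $2$, by Proposition \ref{prop:link}(2). By Proposition \ref{prop:link}(1), $V(q)\setminus\{0\}$ has none. This is impossible, since $\psi$ is a homeomorphism between these two spaces.
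\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If both Hessians vanish at $0$, then both coranks equal $n$. Otherwise, by symmetry, we may assume that $\ini(f)$ is a quadratic form of rank $r\geq1$. We must show that $\ini(g)$ is also a quadratic form of rank $r$.

The quadratic forms of rank one are the squares of non-zero linear forms, and those of rank two are the products of two non-proportional linear forms. So Theorem \ref{thm:tangent} and Lemma \ref{lem:linear} settle the cases $r=1$ and $r=2$.

If $r\geq3$, then after a linear change of variables $\ini(f)=z_1^2+\cdots+z_r^2$, which is irreducible. By Theorem \ref{thm:tangent}, the form $P=\ini(g)$ satisfies the hypotheses of Lemma \ref{lem:quadric}. Hence it is a quadratic form of rank $r$.
\end{proof}

The theorem has the following consequence for multiplicities.

\begin{corollary}\label{cor:two}
A germ of complex analytic hypersurface in $\C^n$ which is bi-Lipschitz homeomorphic to a hypersurface germ of multiplicity two in $\C^n$ has multiplicity two.
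\end{corollary}

\begin{proof}
By Lemma \ref{lem:linear} both germs are singular, and a singular germ has multiplicity two exactly when the corank of its reduced equation is less than $n$.
\end{proof}

\begin{remark}
{\rm Both germs have to be hypersurfaces. As is pointed out in \cite[Section 3]{FJS}, the construction of \cite{BFSV} gives three-dimensional cones of higher degree and higher codimension which are bi-Lipschitz homeomorphic to a quadric cone.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold}
Arnold, V. I.
{\it Arnold's problems}.
Springer-Verlag, Berlin; PHASIS, Moscow, 2004.

\bibitem{BFSV}
Birbrair, L.; Fernandes, A.; Sampaio, J. E. and Verbitsky, M.
{\it Multiplicity of singularities is not a bi-Lipschitz invariant}.
Math. Ann., vol. 377 (2020), 115--121.

\bibitem{Dimca}
Dimca, A.
{\it Singularities and topology of hypersurfaces}.
Springer-Verlag, New York, 1992.

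\bibitem{Federer}
Federer, H.
{\it The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}.
Bull. Amer. Math. Soc., vol. 76 (1970), 767--771.

\bibitem{FJS}
Fernandes, A.; Jelonek, Z. and Sampaio, J. E.
{\it Proof of the metric Arnold's corank problem}.
Preprint (2025), arXiv:2509.03447.

\bibitem{FMS}
Fernandes, A.; Medeiros, D. L. and Sampaio, J. E.
{\it The weights of Brieskorn-Pham singularities are abstract bi-Lipschitz invariants}.
Preprint (2026), arXiv:2612.17798.

\bibitem{FS16}
Fernandes, A. and Sampaio, J. E.
{\it Multiplicity of analytic hypersurface singularities under bi-Lipschitz homeomorphisms}.
J. Topol., vol. 9 (2016), 927--933.

\bibitem{FS23}
Fernandes, A. and Sampaio, J. E.
{\it Bi-Lipschitz invariance of the multiplicity}.
In: Handbook of Geometry and Topology of Singularities IV. Springer, 2023.

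\bibitem{Maxim}
Maxim, L. G.
{\it On the topology of complex projective hypersurfaces}.
Res. Math. Sci., vol. 11 (2024), article no. 14.

\bibitem{OAI}
OpenAI.
{\it Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three}.
Preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Prill}
Prill, D.
{\it Cones in complex affine space are topologically singular}.
Proc. Amer. Math. Soc., vol. 18 (1967), 178--182.

\bibitem{S16}
Sampaio, J. E.
{\it Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones}.
Selecta Math. (N.S.), vol. 22 (2016), 553--559.

\bibitem{S26a}
Sampaio, J. E.
{\it On the Arnold corank, the Zariski multiplicity, and the tangent Milnor fiber problems}.
Preprint (2026), arXiv:2610.19357.

\bibitem{S26b}
Sampaio, J. E.
{\it The metric Zariski multiplicity conjecture in dimension 4}.
Preprint (2026), arXiv:2610.41954.

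\bibitem{Voisin}
Voisin, C.
{\it Hodge theory and complex algebraic geometry II}.
Cambridge University Press, Cambridge, 2003.

\bibitem{Zariski}
Zariski, O.
{\it Some open questions in the theory of singularities}.
Bull. Amer. Math. Soc., vol. 77 (1971), 481--491.

\end{thebibliography}
\end{document}
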